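\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{ndef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\dist{\operatorname{dist}}
\def\Iu{I^{\rm ul}}
\def\Id{I^{\rm dl}}
\def\cO{\mathcal{O}}

\title{Max-Min Optimality of the Hexagonal Grid among All Cellular Layouts under Universal Frequency Reuse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coverage can be computed exactly for Poisson, repulsive and clustered base station (BS) layouts. All of them are measured against the hexagonal grid, on the understanding that no layout does better. We prove this for the guaranteed performance of a network, that is, its performance for the worst placement of the users. The competitor is an arbitrary infinite, locally finite set of BSs. In the uplink with equal user powers, and for every path-loss exponent $\alpha\ge3.75$, no layout guarantees a higher signal-to-interference ratio (SIR) than the hexagonal grid, and every other periodic layout is strictly worse. The same holds under Rayleigh fading for every outage target up to $20\%$. In the downlink we prove the result against all layouts for $\alpha\geq 8$. For every $\alpha>2$ and every threshold, we prove it against all layouts that contain arbitrarily large, arbitrarily distorted pieces of a honeycomb. It follows that the grid is max-min optimal for the pilot-contaminated massive MIMO uplink at every $\alpha>2$, and for its downlink at $\alpha\ge4$. The proofs need no computer assistance.
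\end{abstract}

\begin{IEEEkeywords}
Cellular network, hexagonal grid, guaranteed coverage, Delaunay triangulation, massive MIMO.
\end{IEEEkeywords}

\section{Introduction}

The interference in a cellular network is determined by where its BSs stand. Stochastic geometry gives exact coverage formulas for independent locations~\cite{ABG} and for repulsive ones~\cite{MS}. Saha, Dhillon, Miyoshi and Andrews~\cite{SDMA} obtained them for clustered locations, and showed how strongly coverage responds to the coupling between BSs. Each of these formulas evaluates one model. None of them tells a planner which layout is best.

The accepted answer, as old as the cellular concept~\cite{Mac}, is the hexagonal grid. Two features of the SIR make this hard to prove. It depends on infinitely many interferers, and it is invariant under scaling. A competing layout may therefore let its cell size drift over many orders of magnitude, and comparisons at a fixed density do not apply. This paper proves optimality in the sense used in classical cell planning, where a layout is judged by what it guarantees to every user.

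\subsection{Background and related works}

Worst-case SIR calculations for the grid go back to~\cite{Mac}. The grid serves as the optimistic benchmark in~\cite{ABG}. Haenggi~\cite{Hae} found by simulation that its gain over the Poisson model for the typical user is about $3.4$~dB, and described this as the largest possible; see also~\cite{GH}. Users at the Voronoi vertices of a Poisson network were analyzed in~\cite{JLK}, and performance guarantees for hard-core layouts were derived in~\cite{FBR}. Grid patterns were compared by analytical and numerical methods in~\cite{MJ}, and site-specific placement was optimized in~\cite{TTA}. We know of no earlier proof that the grid is optimal among all layouts for an SIR criterion with universal frequency reuse and a practical path-loss exponent.

On the geometric side, the max-min problem without interference is Kershner's covering theorem~\cite{Ker}. Faulhuber and Steinerberger~\cite{FS} studied the distances from a deep hole of the hexagonal lattice to its points, and compared them with those of nearby lattices. As they do, we group lattice points into rotated triples. For pair energies, Theil~\cite{Th} proved crystallization by first controlling defects and then treating long-range terms inside defect-free regions. Our proof has the same outline. Universal optimality of the hexagonal lattice was proved locally in~\cite{Leb}, and global results have been announced in~\cite{OAI,MuS}. Those results concern sums over pairs of points at a fixed density, and we do not use them. Lemma~\ref{lem:plane} below is a version of the relation between vertex degrees and parabolicity studied by He and Schramm~\cite{HS}. The selection argument in Lemma~\ref{lem:folner} is of Ekeland type~\cite{Eke}.

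\subsection{Contributions}

\emph{Optimality among all layouts.} Theorem~\ref{thm:all} shows that the grid maximizes the guaranteed uplink SIR and coverage probability for $\alpha\ge15/4$. This range contains the standard value $4$ and the 3GPP macrocell value $3.76$~\cite{3gpp}. The theorem gives the same conclusion in the downlink for $\alpha\ge8$. It assumes no stationarity, density or minimum spacing.

\emph{Every exponent and every threshold.} Theorem~\ref{thm:patch} removes the restrictions on $\alpha>2$ and on the threshold for layouts that contain large honeycomb patches. It rests on a sharp inequality (Lemma~\ref{lem:ms}) that bounds the mean square distance to the interferers of each shell by the mean square circumradius, whatever the distortion.

\emph{Massive MIMO.} Pilot contamination doubles the effective exponent~\cite{Mar}. Corollary~\ref{cor:mimo} therefore solves the max-min layout problem for that uplink at every $\alpha>2$.

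\emph{What is not proved.} For arbitrary layouts, the ranges $2<\alpha<15/4$ (uplink) and $2<\alpha<8$ (downlink) are not covered. We do not treat noise or power control, and we make no claim about the coverage of the typical user.

\section{System Model}

\subsection{Geometric Preliminaries}

A \emph{layout} is an infinite, locally finite set $\Phi\subset\R^2$. The cell of $x\in\Phi$ is its closed Voronoi cell $V_x$, and its radius is $R_x=\sup_{u\in V_x}|u-x|$. A layout is \emph{periodic} if it is invariant under two independent translations.

If the convex hull of $\Phi$ is $\R^2$, the cells are bounded polygons and the Delaunay faces form a locally finite tiling of the plane~\cite[Sec.~10.2]{SW}. We split non-triangular faces by diagonals in any way and fix the resulting triangulation. A triangle $T$ has circumcenter $v_T$ and circumradius $R_T$, and its open circumdisc contains no BS. Hence $v_T\in V_x$ and $R_x\geq R_T$ for each vertex $x$ of $T$. The \emph{degree} of a BS is the number of triangles that contain it.

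\begin{lemma}\label{lem:see}
Let a Delaunay triangle have angle $A$ at its vertex $x$, and let $T'$ be the triangle across the opposite side. Then $R_{T'}\ge|v_{T'}-x|\sin(A/2)$.
\end{lemma}
\begin{IEEEproof}
The closed circumdisc of $T'$ contains that side, and it subtends the angle $2\arcsin(R_{T'}/|v_{T'}-x|)$ at $x$.
\end{IEEEproof}

Let $\Lambda\ni0$ be the hexagonal lattice with spacing $\sqrt3$, so that its cells have radius $1$. A \emph{hexagonal grid} is any set similar to $\Lambda$. The Voronoi vertices of $\Lambda$ are called \emph{holes}. Fix a Delaunay triangle $\Omega_0$ of $\Lambda$, and let $\Omega_k$ be its dilation by $3k+1$ about its center. It is a union of $(3k+1)^2$ triangles of $\Lambda$.

\begin{ndef}[Honeycomb patch]
A patch of order $k$ in $\Phi$ is an injective map $z:\Lambda\cap\Omega_k\to\Phi$ that takes each triangle of $\Lambda$ in $\Omega_k$ to a Delaunay triangle of $\Phi$. It is non-obtuse if no image triangle has an angle above $90^\circ$.
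\end{ndef}

\textbf{Notation.} We extend $z$ by sending each hole to the circumcenter of the image triangle, and each edge midpoint to the midpoint of the image edge. For $j\le k$, $W_j$ denotes the sum of $R_T^2$ over the images $T$ of the triangles in $\Omega_j$.

\subsection{Network Model}

The path loss is $r^{-\alpha}$ with $\alpha>2$, the network is interference limited, and all cells use the same band. BSs transmit at equal power, so max-power association assigns $V_x$ to $x$. In the \emph{downlink}, a user $u\in V_x$ is interfered with by all other BSs. In the \emph{uplink}, every cell $V_y$ has one active user $u_y$, users transmit at equal power, and $x$ is interfered with by all $u_y$ with $y\ne x$.

Consider a link of length $r$ with interferers at distances $r_i$. Under independent Rayleigh fading its SIR exceeds $\tau$ with probability $\prod_i(1+\tau(r/r_i)^\alpha)^{-1}$. Put
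\[
f(s)=\tau^{-1}\log(1+\tau s^{-\alpha/2})\quad(\tau>0),\qquad f(s)=s^{-\alpha/2}\quad(\tau=0).
\]
Since $-f'(s)=\alpha/(2s(s^{\alpha/2}+\tau))$, the function $f$ is positive, decreasing and strictly convex. Taking the worst positions of the users gives
\begin{align}
\Iu_\tau(\Phi)&=\sup_{x\in\Phi}\ \sum_{y\ne x}f\Big(\frac{\dist(x,V_y)^2}{R_x^2}\Big),\label{eq:ul}\\
\Id_\tau(\Phi)&=\sup_{x\in\Phi}\ \sup_{u\in V_x}\ \sum_{y\ne x}f\Big(\frac{|u-y|^2}{|u-x|^2}\Big),\label{eq:dl}
\end{align}
with $f(0)=\infty$ and $f(\infty)=0$. In either link, the \emph{guaranteed coverage probability} at threshold $\tau>0$ is $e^{-\tau I_\tau(\Phi)}$, and the \emph{guaranteed SIR} without fading is $1/I_0(\Phi)$. The best layout is thus the one that minimizes $I_\tau$.

\begin{remark}
We may assume that the convex hull of $\Phi$ is $\R^2$. Otherwise $\Phi$ lies in a half-plane. Let $u$ recede from it along a normal, and let $x$ be the BS serving $u$. For each fixed $y\in\Phi$ we have $|u-y|/|u-x|\to1$. Also $|x-y|\le2|u-y|$ and $R_x\ge|u-x|$. So arbitrarily many terms of \eqref{eq:ul} and \eqref{eq:dl} exceed $f(9)$, and both suprema are infinite.
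\end{remark}

\begin{prop}\label{prop:hex}
For any hole $v$ of $\Lambda$,
\[
\Iu_\tau(\Lambda)=\sum_{y\in\Lambda\setminus\{0\}}f\big(\dist(0,V_y)^2\big),\qquad
\Id_\tau(\Lambda)=2f(1)+\sum_{y\in\Lambda:\,|y-v|\ge2}f\big(|y-v|^2\big).
\]
\end{prop}
\begin{IEEEproof}
The first formula is the definition. The second says that the worst downlink position is a corner of the cell.

On $V_0$ we have $2u\cdot y\le|y|^2$, so every ratio $|u-y|^2/|u|^2$ decreases as $u$ moves radially outward. By symmetry it remains to consider $u=(\sqrt3/2,t)$ with $0\le t\le1/2$, where $(\sqrt3,0)\in\Lambda$. For the mirror pair $y=(y_1,\pm y_2)$ the two ratios are
\[
1+\frac{c\mp2y_2t}{3/4+t^2},\qquad c=|y|^2-\sqrt3y_1\ge0 .
\]
As $t$ grows, their mean does not increase and their distance apart does not decrease. Since $f$ is convex and decreasing, the sum is largest at $t=1/2$.
\end{IEEEproof}

\section{Guaranteed Coverage Analysis}

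We first show that distorting a honeycomb cannot help. We then show that, for the stated exponents, any layout at least as good as the grid must contain large honeycomb patches.

\subsection{Distances in a Honeycomb Patch}

Call $a\in\R^2$ an \emph{offset} if it is a hole with $|a|\ge2$, or if $a=(j+\frac12)b$ for an integer $j\ge0$ and a shortest nonzero vector $b\in\Lambda$. Its \emph{orbit} is the set of its images under the twelve symmetries of $\Lambda$ that fix $0$.

\begin{lemma}\label{lem:ms}
Let $z$ be a patch of order $k$, and let $\cO$ be the orbit of an offset of squared length $s$. Then
\begin{equation}\label{eq:ms}
\sum_{a\in\cO}\ \sum_x|z(x+a)-z(x)|^2\le\tfrac12|\cO|\,s\,W_k,
\end{equation}
where $x$ runs over the points of $\Lambda$ in the interior of $\Omega_k$ with $x+a\in\Omega_k$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ms}.
\end{IEEEproof}

The triangles near the boundary of a patch may be so large that they dominate $W_k$. The next lemma avoids this.

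\begin{lemma}\label{lem:folner}
Suppose that $\Phi$ has patches of every order, and that $\Iu_\tau(\Phi)$ or $\Id_\tau(\Phi)$ is finite. For every integer $m\ge1$ and every $\varepsilon>0$ there is a patch, of some order $k+m$, with $W_{k+m}\le(1+\varepsilon)W_k$. It can be taken non-obtuse if $\Phi$ has non-obtuse patches of every order.
\end{lemma}
\begin{IEEEproof}
Fix $L$ and put $N=(3L+1)^2$. Take a patch of very large order, with central triangle $T_0$. Given $T_i$, let $T_{i+1}$ be a triangle of largest circumradius in the sub-patch of order $L$ centered at $T_i$. Stop if $R_{T_{i+1}}\le2R_{T_i}$.

Suppose that $J$ steps are made without stopping. The triangles $T_i$ and $T_{i+1}$ are joined by a chain of at most $N$ triangles with circumradii at most $R_{T_{i+1}}$, so $|v_{T_{i+1}}-v_{T_i}|\le2NR_{T_{i+1}}$. The radii at least double at each step. Hence all vertices of $T_0,\dots,T_J$ lie within $(4N+1)R_{T_J}$ of $v_{T_J}$. These triangles are distinct, and a BS belongs to at most six triangles of the patch, so there are at least $J/2$ such vertices.

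Evaluate \eqref{eq:dl} at $v_{T_J}$, or \eqref{eq:ul} at a vertex of $T_J$. In either link,
\[
I_\tau(\Phi)\ge(J/2-1)\,f\big((4N+2)^2\big).
\]
Thus $J$ is bounded independently of the initial patch. If that patch is large enough, the process stops well inside it, and yields a patch of order $L$ with $W_L\le4NW_0$.

Now take $L=qm$. One of the $q$ ratios $W_{(i+1)m}/W_{im}$ is at most $(4N)^{1/q}$, which tends to $1$ as $q\to\infty$.
\end{IEEEproof}

\subsection{Structure of a Layout That Matches the Grid}

\begin{lemma}[Uplink]\label{lem:ul}
Let $\alpha\ge15/4$ and $0\le\tau\le\frac1{25}(3/4)^{\alpha/2}$. If $\Iu_\tau(\Phi)\le\Iu_\tau(\Lambda)$, then all Delaunay angles of $\Phi$ lie in $(45^\circ,90^\circ)$ and all degrees are at least $6$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ul}.
\end{IEEEproof}

\begin{lemma}[Downlink]\label{lem:dl}
Let $\alpha\ge8$ and $0\le\tau\le1$. If $\Id_\tau(\Phi)\le\Id_\tau(\Lambda)$, then all Delaunay angles of $\Phi$ lie in $(35^\circ,73^\circ)$ and all degrees are at least $6$.
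\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:dl}.
\end{IEEEproof}

These lemmas leave cells with more than six sides possible. The geometry of the plane prevents them from occurring everywhere.

\begin{lemma}\label{lem:plane}
If all Delaunay angles of $\Phi$ are at least $35^\circ$ and all degrees are at least $6$, then $\Phi$ has patches of every order.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:plane}.
\end{IEEEproof}

\subsection{Optimality of the Grid}

\begin{theorem}[All exponents]\label{thm:patch}
Let $\alpha>2$ and $\tau\ge0$.
\begin{enumerate}
\item If $\Phi$ has patches of every order, then $\Id_\tau(\Phi)\ge\Id_\tau(\Lambda)$.
\item If $\Phi$ has non-obtuse patches of every order, then $\Iu_\tau(\Phi)\ge\Iu_\tau(\Lambda)$.
\end{enumerate}
Both inequalities are strict if $\Phi$ is periodic and is not a hexagonal grid.
\end{theorem}
\begin{IEEEproof}
We may assume that the left side is finite. By convexity, for all $D,R,s>0$,
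\begin{equation}\label{eq:tan}
R^2f(D^2/R^2)\ge R^2f(s)-|f'(s)|\,(D^2-sR^2).
\end{equation}
In each link we use finitely many orbits of offsets. Choose $m$ so large that, for every $k$, the interior of $\Omega_{k+m}$ contains all triangles of $\Lambda$ that meet $\Omega_k+a$ for one of these offsets $a$. Then take a patch from Lemma~\ref{lem:folner}.

\emph{Downlink.} Use finitely many orbits $\cO$ of holes, with squared lengths $s_\cO\ge4$. For a hole $v\in\Omega_k$, exactly half of the $a\in\cO$ satisfy $v-a\in\Lambda$. The BSs $z(v-a)$ are distinct from each other and from the three vertices of the triangle $T$ with circumcenter $z(v)$. A user at $z(v)$ therefore gives
\[
\Id_\tau(\Phi)-2f(1)\ge\sum_{\cO}\ \sum_{a\in\cO:\,v-a\in\Lambda}f\big(|z(v)-z(v-a)|^2/R_T^2\big).
\]
Multiply by $R_T^2$, sum over $v\in\Omega_k$, and apply \eqref{eq:tan} and Lemma~\ref{lem:ms}. We get
\begin{align*}
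\big(\Id_\tau(\Phi)-2f(1)\big)W_k
&\ge\sum_\cO\frac{|\cO|}2\Big[f(s_\cO)W_k-s_\cO|f'(s_\cO)|(W_{k+m}-W_k)\Big]\\
&\ge W_k\sum_\cO\frac{|\cO|}2\Big[f(s_\cO)-\varepsilon s_\cO|f'(s_\cO)|\Big].
\end{align*}
Let $\varepsilon\to0$, and then include more and more orbits. Proposition~\ref{prop:hex} gives the claim.

\emph{Uplink.} For $y\in\Lambda\setminus\{0\}$, let $a_y$ be the point of the lattice cell of $y$ nearest to $0$, and put $s_y=|a_y|^2$. We check that $a_y$ is an offset. Suppose that it lies in the interior of an edge, which is then orthogonal to $a_y$. Edges have half-length $1/2$, and the projections of $\Lambda$ on an edge direction are multiples of $3/2$. So $y=(j+1)b$ and $a_y=(j+\frac12)b$ for a shortest vector $b$. This case includes the six neighbors of $0$. In every other case $a_y$ is a hole with $|a_y|\ge2$.

Let $Y$ be the set of nonzero lattice points in a large disc about $0$. Counted with multiplicity, the $a_y$ with $y\in Y$ form a union of orbits. For $x\in\Lambda\cap\Omega_k$, the point $z(x+a_y)$ lies in the cell of $z(x+y)$. This is clear for a circumcenter. A midpoint lies between the circumcenters of the two triangles on its edge, because they are non-obtuse, so it also lies in that cell. Hence
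\[
\Iu_\tau(\Phi)\ge\sum_{y\in Y}f\big(|z(x+a_y)-z(x)|^2/R_{z(x)}^2\big).
\]
Put $U=\sum_{x\in\Lambda\cap\Omega_k}R_{z(x)}^2$. Each triangle has three vertices and each vertex lies in at most six triangles of the patch, so $3W_k\le6U$. Multiplying by $R_{z(x)}^2$, summing over $x$, and applying \eqref{eq:tan} and Lemma~\ref{lem:ms} gives
\[
\Iu_\tau(\Phi)\,U\ge\sum_{y\in Y}\Big[f(s_y)U-s_y|f'(s_y)|\big(\tfrac12W_{k+m}-U\big)\Big]
\ge U\sum_{y\in Y}\Big[f(s_y)-\varepsilon s_y|f'(s_y)|\Big].
\]
We conclude as before.

\emph{Strictness.} In a periodic layout, the circumradii and angles take finitely many values. Along any sequence of patches with $k\to\infty$, therefore, $W_k$ and $U$ are of order $k^2$ and $W_{k+m}/W_k\to1$.

If $\Phi$ is not a hexagonal grid, every triangle is within a bounded number of steps of a non-equilateral one. A patch contains all triangles around each of its interior BSs, so it contains at least $ck^2$ non-equilateral triangles away from its boundary. Each has an angle above $60^\circ$ and a side shorter than $\sqrt3R_T$. By Lemma~\ref{lem:see}, the angle gives a downlink term with $s=4$ and $D/R<2$. The short side gives an uplink term with $s=3/4$ and $D/R<\sqrt3/2$.

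By strict convexity, \eqref{eq:tan} has a surplus in these terms that is bounded away from zero. This adds to the lower bound on $I_\tau(\Phi)$ a positive constant that does not depend on the other orbits used.
\end{IEEEproof}

\begin{theorem}[All layouts]\label{thm:all}
Let $\Phi$ be any layout.
\begin{enumerate}
\item If $\alpha\ge15/4$ and $0\le\tau\le\frac1{25}(3/4)^{\alpha/2}$, then $\Iu_\tau(\Phi)\ge\Iu_\tau(\Lambda)$.
\item If $\alpha\ge8$ and $0\le\tau\le1$, then $\Id_\tau(\Phi)\ge\Id_\tau(\Lambda)$.
\end{enumerate}
In each case, the only periodic layouts that attain equality are the hexagonal grids.
\end{theorem}
\begin{IEEEproof}
Suppose that $I_\tau(\Phi)\le I_\tau(\Lambda)$. By Lemma~\ref{lem:ul} or Lemma~\ref{lem:dl}, all Delaunay triangles are acute and Lemma~\ref{lem:plane} applies. So $\Phi$ has non-obtuse patches of every order. Theorem~\ref{thm:patch} gives $I_\tau(\Phi)=I_\tau(\Lambda)$, and shows that $\Phi$ is a hexagonal grid if it is periodic.
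\end{IEEEproof}

\begin{remark}
The bounds on $\tau$ cover all usual reliability targets. The guaranteed uplink coverage of the grid is at most $(1+\tau(4/3)^{\alpha/2})^{-6}$, and $1.04^{-6}<0.8$. Hence, for every outage target up to $20\%$, the grid supports the largest uplink threshold of any layout. In the downlink its guaranteed coverage is at most $(1+\tau)^{-2}$, so the same holds for outage targets up to $75\%$.
\end{remark}

\subsection{Special Cases: Massive MIMO, Lattices and Perturbed Grids}

Marzetta~\cite{Mar} considered matched filtering with equal powers and pilots reused in every cell, in the limit of infinitely many BS antennas. Fading and noise disappear. In both links, the SIR is the squared large-scale gain of the desired link divided by the sum of the squared large-scale gains of the links that share its pilot. With gains $r^{-\alpha}$, this is our model with $\tau=0$ and exponent $2\alpha$. Theorem~\ref{thm:all} gives the following.

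\begin{cor}\label{cor:mimo}
In this limit, the hexagonal grid maximizes the guaranteed uplink SIR among all layouts for every $\alpha>2$. It maximizes the guaranteed downlink SIR among all layouts for every $\alpha\ge4$.
\end{cor}

\begin{cor}
Let $\Phi$ be any planar lattice, or any layout obtained from a hexagonal grid by moving each BS by at most one eighth of the spacing. Then $I_\tau(\Phi)\ge I_\tau(\Lambda)$ in both links, for all $\alpha>2$ and $\tau\ge0$.
\end{cor}
\begin{IEEEproof}
A reduced basis gives a lattice a non-obtuse triangulation isomorphic to that of $\Lambda$. In a perturbed grid, each edge turns by at most $\arcsin(1/4)<15^\circ$, so the triangles remain positively oriented and acute. A non-obtuse triangulation is a Delaunay triangulation, and Theorem~\ref{thm:patch} applies.
\end{IEEEproof}

\section{Results and Discussions}

Table~\ref{tab} evaluates Proposition~\ref{prop:hex}. For comparison it lists upper bounds for the square grid, whose touching cells alone give $\Iu_0\ge4\cdot2^{\alpha/2}+4$ and $\Id_0\ge3$.

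\begin{table}[h]
\centering
\caption{Guaranteed SIR in dB (rounded).}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
Exponent & Hexagonal, uplink & Square, uplink & Hexagonal, downlink & Square, downlink\\\hline
$3.76$ & $-10.47$ & $\le-12.7$ & $-4.07$ & $\le-4.7$\\
$4$ & $-10.54$ & $\le-13.0$ & $-3.85$ & $\le-4.7$\\
$8$ & $-12.79$ & $\le-18.3$ & $-3.04$ & $\le-4.7$\\\hline
\end{tabular}
\end{table}

The hexagonal uplink entries, and the hexagonal downlink entry in the last row, are the optima over all layouts. The last row also describes massive MIMO with $\alpha=4$.

Theorem~\ref{thm:all} is deterministic, so it holds for every realization of a random model. No amount of clustering, repulsion or variation in cell size raises the guarantee above these values.

The limits on $\alpha$ enter only through Lemmas~\ref{lem:ul} and~\ref{lem:dl}. There, a few interferers near a defective cell must outweigh all the interferers of the grid. This cannot work as $\alpha\to2$, because the lattice sums diverge.

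\section{Conclusion}

We have shown that the hexagonal grid gives the best uplink guarantee of any planar layout for $\alpha\ge3.75$, and the best downlink guarantee for $\alpha\ge8$. Among layouts with large honeycomb patches (non-obtuse ones for the uplink), it is best at every $\alpha>2$.

The most useful next step is the downlink at $\alpha=4$ against arbitrary layouts. By Theorem~\ref{thm:patch}, only layouts whose patches have bounded order remain to be excluded. Uplink power control and tiers with unequal powers are further open directions.

\appendix

\subsection{Proof of Lemma~\ref{lem:ms}}\label{app:ms}

\emph{Reduction to a torus.} The reflections in the sides of $\Omega_k$ generate a group that preserves $\Lambda$ and its triangulation. Every orbit of this group meets $\Omega_k$ in exactly one point. Extend $z$ to be invariant under the group. It is then defined on a torus made of six copies of $\Omega_k$.

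The extension is not injective, but it keeps two properties. For each hole $v$, the images of its three nearest lattice points are at a common distance $\rho_v$ from $z(v)$. Also, midpoints go to midpoints. On the torus $\sum_v\rho_v^2=6W_k$, and each term of \eqref{eq:ms} occurs six times. It therefore suffices to prove, with sums over the torus,
\begin{equation}\label{eq:torus}
\sum_{a\in\cO}\sum_x|z(x+a)-z(x)|^2\le\tfrac12|\cO|\,s\sum_v\rho_v^2 .
\end{equation}

\emph{Midpoint offsets.} If $a=(j+\frac12)b$, then $z(x+a)-z(x)$ is a sum of $j$ consecutive edge vectors and half of the next one. By Cauchy--Schwarz,
\[
\sum_x|z(x+a)-z(x)|^2\le(j+\tfrac12)^2\sum_x|z(x+b)-z(x)|^2 .
\]
Summing over the six vectors $b$ counts each edge twice, once for each triangle containing it. The squared sides of a triangle of circumradius $\rho$ add up to at most $9\rho^2$. Since $|\cO|=6$ and $s=3(j+\frac12)^2$, this gives \eqref{eq:torus}.

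\emph{Hole offsets.} Identify $\R^2$ with $\mathbb C$ and let $\omega=e^{2\pi i/3}$. The holes form two cosets of $\Lambda$, each invariant under multiplication by $\omega$. The orbit $\cO$ consists of $|\cO|/6$ triples $\{a,\omega a,\omega^2a\}$ in each coset. Write the coset of $a$ as $p+\Lambda$ with $|p|=1$. Then \eqref{eq:torus} follows by summing over the triples the inequality
\begin{equation}\label{eq:triple}
\sum_{v\in p+\Lambda}\sum_{j=0}^2|z(v)-z(v-\omega^ja)|^2\le s\sum_{v\in p+\Lambda}\sum_{j=0}^2|z(v)-z(v-\omega^jp)|^2,
\end{equation}
whose right side equals $3s\sum_{v\in p+\Lambda}\rho_v^2$.

Expand $z$ in the characters $e^{i\xi\cdot(\cdot)}$ of the finite torus, separately on $\Lambda$ and on $p+\Lambda$. By Parseval's identity, \eqref{eq:triple} follows if, for all $\xi\in\R^2$ and $\zeta,\eta\in\mathbb C$,
\[
\sum_j|\zeta-\eta e^{-i\xi\cdot\omega^ja}|^2\le s\sum_j|\zeta-\eta e^{-i\xi\cdot\omega^jp}|^2 .
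\]
Each squared modulus equals $(|\zeta|-|\eta|)^2$ plus $|\zeta||\eta|$ times its value with $\zeta,\eta$ normalized to modulus one. As $s\ge1$, we may take $\zeta=1$ and $\eta=e^{i\phi}$.

The differences of the $\omega^lp$ generate $\Lambda$, so $a=\sum_{l=0}^2n_l\omega^lp$ with integers $n_l$ that sum to $1$. Put $\theta_j=(\xi\cdot\omega^jp-\phi)/2$, with indices modulo $3$. Then
\[
(\xi\cdot\omega^ja-\phi)/2=\sum_ln_l\theta_{j+l}=:(M\theta)_j,
\]
and we must show that
\begin{equation}\label{eq:sin}
\sum_j\sin^2(M\theta)_j\le s\sum_j\sin^2\theta_j .
\end{equation}
The matrix $M$ has integer entries, so we may reduce each $\theta_j$ modulo $\pi$ to $[-\pi/2,\pi/2]$. It is circulant, with singular values $1,\sqrt s,\sqrt s$. Hence $|M\theta|^2\le s|\theta|^2$.

Let $G(y)=\sin^2(\min\{\sqrt y,\pi/2\})$ for $y\geq0$. Its derivative is $\sin(2\sqrt y)/(2\sqrt y)$ up to $\pi^2/4$ and zero afterwards. So $G$ is concave and nondecreasing, with $G(0)=0$. Also $\sin^2t\le G(t^2)$ for all real $t$. Therefore
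\[
\sum_j\sin^2(M\theta)_j\stackrel{(a)}\le3G\big(\tfrac s3|\theta|^2\big)\stackrel{(b)}\le s\,G(|\theta|^2)\stackrel{(c)}\le s\sum_jG(\theta_j^2)=s\sum_j\sin^2\theta_j .
\]
Here $(a)$ is Jensen's inequality, $(b)$ uses concavity and $s\ge3$, and $(c)$ is subadditivity. This proves \eqref{eq:sin}.

\subsection{Proof of Lemma~\ref{lem:ul}}\label{app:ul}

Put $\beta=\alpha-15/4\ge0$ and $t=\tau(4/3)^{\alpha/2}\le1/25$. Divide \eqref{eq:ul} by $f(3/4)$. A cell at distance $D$ from $x$ then contributes $g(w)$, where
\[
w=\Big(\frac{\sqrt3R_x}{2D}\Big)^\alpha,\qquad g(w)=\frac{\log(1+tw)}{\log(1+t)},
\]
and $g(w)=w$ if $t=0$.

We have $g(w)=w\,\kappa(t)/\kappa(tw)$ with $\kappa(y)=\int_0^1(1+y)^\sigma{\rm d}\sigma$. Since $\kappa(0)=1$ and $0\le\kappa'\le1/2$,
\[
g(w)\le1.02\,w\ \ (w\ge0),\qquad g(w)\ge w\ \ (w\le1),\qquad g(w)\ge g_0(w):=\frac{50w}{49+w}\ \ (w\ge1).
\]
The function $g_0$ is concave, $g_0(8)>7$, and its chord over $[2.138,8]$ has slope above $0.84$. Hence
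\begin{equation}\label{eq:chord}
g(w)\ge\min\{7,\ g_0(w_0)+0.84(w-w_0)\}\qquad(1\le w_0\le2.138,\ w\ge w_0).
\end{equation}

\emph{Step 1: the sum for the grid is below $6.53$.} The six neighbors contribute $6$. All other cells have $w<1$, so their $w$ is largest at $\alpha=15/4$. The next shells have $|y|^2=9,12,21,27$. They contain $6,6,12,6$ cells, with $D^2=4,\,27/4,\,13,\,75/4$. Their sums of $w$ are at most $0.2601$, $0.0975$, $0.0571$ and $0.0144$.

The remaining cells have $|y|\ge6$ and $D\ge|y|-1$. The function $(|y|-1)^{-\alpha}$ is subharmonic, and the discs of radius $\sqrt3/2$ about the lattice points do not overlap. So these cells add at most
\[
\Big(\frac{\sqrt3}2\Big)^{15/4}\cdot\frac83\int_{6-\sqrt3/2}^\infty(r-1)^{-15/4}\,r\,{\rm d}r<0.0856 .
\]
The total is below $6+1.02\cdot0.515<6.53$. By hypothesis, the normalized sum at every $x\in\Phi$ is also below $6.53$. In particular no single term reaches $7$, so the minimum in \eqref{eq:chord} can be dropped below.

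\emph{Step 2: every edge of $V_x$ is farther than $R_x/\sqrt2$ from $x$.} Let $V_x$ have $n$ edges, at distances $R_x\cos\psi_j$ from $x$, where $0\le\psi_j<\pi/2$. An edge that subtends the angle $2\varphi$ at $x$ meets the bisector of that angle within distance $R_x\cos\varphi$ of $x$. Therefore $\sum_j\psi_j\ge\pi$. The cell across edge $j$ contributes at least $F(\psi_j)$, where
\[
F(\psi)=g\big((\cos30^\circ/\cos\psi)^\alpha\big).
\]
This function is increasing and convex, because $g(e^y)$ and $-\log\cos\psi$ are. If $n=3$, the sum is at least $3F(\pi/3)>7$. So $n\ge4$.

Suppose that $\psi_1\ge\pi/4$, and put $k=n-1$. By Jensen's inequality the sum is at least $F(\psi_1)+kF((\pi-\psi_1)/k)$. This is convex in $\psi_1$, with its minimum at $\pi/n\le\pi/4$. The sum is therefore at least
\[
F(\pi/4)+k\,g(c_k^\alpha),\qquad c_k=\frac{\cos30^\circ}{\cos(135^\circ/k)}.
\]
By \eqref{eq:chord} with $w_0=2.138$,
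\[
F(\pi/4)\ge0.3+1.79\,(3/2)^{\beta/2}\ge2.09+0.35\beta .
\]
There are three cases.
\begin{itemize}
\item For $k=3,4$ we have $c_k>1$ and $k\,g(c_k^\alpha)>4.6$. The sum exceeds $6.69$.
\item For $k=5,6$ we have $kc_k^{15/4}>4.49$ and $0.937<c_k<1$. Thus $k\,g(c_k^\alpha)\ge4.49-0.3\beta$, and the sum is at least $6.58$.
\item For $k\ge7$ we have $\sqrt3/2<c_k<1$ and $kc_k^{15/4}>5$. Indeed, this product exceeds $5.06$ for $k=7$, exceeds $5.4$ for $k=8$, and is at least $9(\sqrt3/2)^{15/4}>5.2$ afterwards. Use the weighted arithmetic--geometric mean inequality and $(3/2)^5(3/4)^7>1$. The sum is at least
\[
0.3+1.79\,(3/2)^{\beta/2}+5\,(3/4)^{\beta/2}\ge0.3+\Big(\frac{12\cdot1.79}5\Big)^{5/12}\Big(\frac{60}7\Big)^{7/12}>6.7 .
\]
\end{itemize}
Each case contradicts Step 1.

It follows that every side of a Delaunay triangle $T$ is longer than $\sqrt2R_T$. So all angles exceed $45^\circ$, and hence all are below $90^\circ$. In particular, all degrees are at least $5$.

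\emph{Step 3: no BS has degree $5$.} Suppose that $x$ has degree $5$. Its five neighbors contribute at least $5F(\pi/5)$. We have $(\cos30^\circ/\cos36^\circ)^\alpha\ge1.29(1+0.068\beta)$, so \eqref{eq:chord} gives
\[
5F(\pi/5)\ge6.412+0.36\beta .
\]

Let $T_1,\dots,T_5$ be the triangles at $x$, with angles $A_i$ there. Let $T_i'$ be the triangle across the side of $T_i$ opposite to $x$. Let $y_i$ be its third vertex and $A_i'$ its angle at $y_i$. All angles are acute, so $T_i\cup T_i'$ is a strictly convex quadrilateral. Thus $y_i$ lies in the open cone spanned by $T_i$ at $x$. The $y_i$ are therefore distinct, and none is a neighbor of $x$.

Since $A_i'>45^\circ$,
\[
\dist(x,V_{y_i})\le|x-v_{T_i'}|\le R_{T_i}(1+\cos A_i+\sin A_i\cot A_i')\le R_x(1+\cos A_i+\sin A_i).
\]
The $A_i$ average $72^\circ$, so by concavity the last factor averages less than $2.261$. By convexity, the cells of the $y_i$ contribute at least $5\cdot0.383^\alpha\ge0.136-0.14\beta$. The sum at $x$ is thus at least $6.548$, contradicting Step 1.

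\subsection{Proof of Lemma~\ref{lem:dl}}\label{app:dl}

For a Delaunay triangle $T$, put $w_y=(2R_T/|v_T-y|)^\alpha$. Let $S(T)$ be the sum of $w_y$ over all BSs other than the vertices of $T$.

For the grid, $S$ decreases in $\alpha$. Its shells have squared radii $4,7,13,16,19$, and all later ones have radius at least $5$. The subharmonicity bound of Appendix~\ref{app:ul} gives
\[
S\le3+6\big(\tfrac47\big)^4+6\big(\tfrac4{13}\big)^4+3\big(\tfrac4{16}\big)^4+6\big(\tfrac4{19}\big)^4+2^8\cdot\frac83\int_{5-\sqrt3/2}^\infty r^{-7}{\rm d}r<3.74 .
\]
Put $t=\tau2^{-\alpha}\le1/256$. For $\tau>0$, the hypothesis and Proposition~\ref{prop:hex} give $1+tS(T)\le\prod_y(1+tw_y)\le e^{3.74t}$. So, also for $\tau=0$,
\begin{equation}\label{eq:S}
S(T)<3.77\quad\text{for every Delaunay triangle }T\text{ of }\Phi .
\end{equation}
By Lemma~\ref{lem:see}, every angle $A$ satisfies $(2\sin(A/2))^\alpha<3.77$, so $A<72.4^\circ$. Hence every angle exceeds $35^\circ$, and all degrees are at least $5$.

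Suppose that $x$ has degree $5$, with neighbors $x_1,\dots,x_5$ in cyclic order. Define $A_i$, $y_i$ and $T_i'=x_ix_{i+1}y_i$ as in Step 3 of Appendix~\ref{app:ul}. As shown there, the points $x$, $x_i$, $y_i$ are all distinct. Write $r_i=R_{T_i'}$.

We keep five terms of $S(T_i')$. The BS $x$ contributes at least $(2\sin(A_i/2))^\alpha$. The BSs $x_{i+2}$ and $y_{i+1}$ are within $r_i+2r_{i+1}$ of $v_{T_i'}$. The BSs $x_{i-1}$ and $y_{i-1}$ are within $r_i+2r_{i-1}$ of it. With $q_i=r_{i+1}/r_i$, this gives
\[
\sum_{i=1}^5S(T_i')\ge\sum_{i=1}^5\Big(2\sin\frac{A_i}2\Big)^\alpha+2\sum_{i=1}^5\Big[\Big(\frac2{1+2q_i}\Big)^\alpha+\Big(\frac2{1+2/q_i}\Big)^\alpha\Big].
\]
The function $\sin^\alpha(A/2)$ is convex for $A\le90^\circ$. Also $(1+2q)^{-1}+(1+2/q)^{-1}\ge2/3$ for all $q>0$. By convexity, the average of the $S(T_i')$ is at least
\[
(2\sin36^\circ)^\alpha+4(2/3)^\alpha .
\]
This is convex in $\alpha$. At $\alpha=8$ it exceeds $3.80$ and has positive derivative. This contradicts \eqref{eq:S}.

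\subsection{Proof of Lemma~\ref{lem:plane}}\label{app:plane}

All degrees are at most $10$. We first show that there are arbitrarily large graph balls in which every degree is $6$. Suppose instead that every BS is within $L$ edges of a BS of degree at least $7$. Below, $C$ denotes constants that depend only on $L$.

Let $\chi(x)=\min\{1,(2-|x|/\rho)_+\}$, and put
\[
Q=\sum_{x}\chi(x)^2,\qquad Q_7=\sum_{\deg x\ge7}\chi(x)^2,\qquad E=\sum_{\text{edges }xy}(\chi(x)-\chi(y))^2 .
\]
Following paths of length at most $L$ gives $Q\le C(Q_7+E)$.

Let $A_{T,x}$ be the angle of $T$ at $x$. The angles around a BS sum to $2\pi$ and no degree is below $6$, so
\[
\frac\pi3Q_7\le\sum_x\Big(\frac\pi3\deg x-2\pi\Big)\chi(x)^2=\sum_T\sum_{x\in T}\Big(\frac\pi3-A_{T,x}\Big)\chi(x)^2 .
\]
In each triangle the three coefficients sum to zero. The right side is therefore at most $C\sum_{xy}|\chi(x)^2-\chi(y)^2|\le C\sqrt{EQ}$. It follows that $Q\le CE$.

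An edge of length $\ell$ contributes at most $\min\{\ell,\rho\}^2/\rho^2$ to $E$, and contributes only if it has an endpoint within $2\rho$ of the origin. By the angle bound, a triangle on such an edge covers an area of at least $c\min\{\ell,\rho\}^2$ inside the disc of radius $3\rho$. Hence $E$ is bounded uniformly in $\rho$. But $Q\to\infty$ as $\rho\to\infty$, a contradiction.

Now give every Delaunay triangle the metric of a triangle of $\Lambda$. The resulting surface is complete and simply connected, and all its cone angles are at least $2\pi$. By the link condition and the Cartan--Hadamard theorem it is a CAT(0) space, and in such a space every local geodesic is a shortest path~\cite[Chs.~II.1, II.4, II.5]{BH}.

Fix $k$, and choose a triangle whose distance from every vertex of degree at least $7$ exceeds the diameter of $\Omega_k$. The surface is flat within that distance. An isometry from $\Omega_0$ onto this triangle therefore continues to a local isometry on the convex set $\Omega_k$, which takes triangles to triangles. It sends segments to local geodesics, hence to shortest paths, so it is injective. Its restriction to $\Lambda\cap\Omega_k$ is a patch of order $k$.

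\end{document}
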